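\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Osh}{\mathcal{O}}

\begin{document}

\title{Gap vectors beyond the codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the nonnegative quadratic forms and the sums of squares that vanish at $j$ generic points of a totally real projective variety $X$ of codimension $c$. For $j\le c$, Blekherman, Iliman, Juhnke-Kubitzke and Velasco expressed the difference between the dimensions of these cones through the quadratic deficiency. We extend their formula past the codimension, where the relevant invariant is the largest difference occurring on an open set of configurations. The extension holds for $j=c+1$ on every variety. On a normal arithmetically Cohen--Macaulay variety it holds whenever some quadric section has nodes at $j$ generic points. It holds for every $j$ on all Veronese varieties, and on all high Veronese re-embeddings of any totally real variety of dimension at least two. In particular, requiring nonnegativity causes no loss of dimension in the Alexander--Hirschowitz theorem. The main tool is a deformation theorem which moves the zeroes of a nonnegative form into general position.
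\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\subseteq\PP^m$ is a totally real, non-degenerate variety of dimension $n\geq1$ and codimension $c$, with homogeneous coordinate ring $R$, and $M:=\dim R_2$. We write $P\subseteq R_2$ for the cone of nonnegative forms and $\Sigma\subseteq P$ for the cone of sums of squares. A configuration $\Gamma$ of $j$ nonsingular real points determines the faces $P(\Gamma)$ and $\Sigma(\Gamma)$ of forms vanishing on it. Both lie in the space $B(\Gamma)\subseteq R_2$ of forms vanishing to order at least two on $\Gamma$. Zak's quadratic deficiency is $\epsilon(X):=M-(m+1)(n+1)+\binom{n+1}{2}$.

The main theorem of Blekherman, Iliman, Juhnke-Kubitzke and Velasco \cite{BIJV}, which builds on \cite{BIK}, states that for generic $\Gamma$ of cardinality $j\le c$,
\begin{equation}\label{eq:old}
\dim P(\Gamma)-\dim\Sigma(\Gamma)=\epsilon(X)-\epsilon(Y),
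\end{equation}
where $Y$ is the projection of $X$ away from $\Gamma$. Behind it is the fact that $P(\Gamma)$ spans $B(\Gamma)$, proved by perturbing a sum of squares whose only zeroes are $\Gamma$. For $j\geq c+2$ there is no such sum of squares. However, $B(\Gamma)$ is nonzero for all $j<M/(n+1)$, and this range is usually much longer. For quartics in $n+1$ variables, \eqref{eq:old} covers about $n^2/2$ cardinalities out of about $n^3/24$. This article treats the remaining range. There $\dim P(\Gamma)$ can take different values on different open sets (Remark~\ref{rem:chambers}), so we use the following definition, which agrees with that of \cite{BIJV} for $j\le c$.

\begin{definition}
For $j\geq1$, let $g_j(X)$ be the largest integer that equals $\dim P(\Gamma)-\dim\Sigma(\Gamma)$ on some nonempty Euclidean open set of configurations $\Gamma$ of $j$ nonsingular real points.
\end{definition}

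Later work on gap vectors, notably the theory of quadratic persistence \cite{BSSV}, concerns the range $j\le c$. Nonnegative forms with more zeroes have been studied in Hilbert's two smallest cases \cite{Rez,BHORS}, in the plane \cite{BDIM}, on curves \cite{BBS}, and in connection with the moment problem \cite{dDS}. Our problem is to have many zeroes \emph{in general position}. Dually, we ask whether a secant variety meets the boundary of a convex hull in a Zariski dense set, a question considered for curves in \cite{Sinn}.

In \S\ref{sec:move} we show that general position can be obtained from a single form with special zeroes.

\begin{definition}\label{def:simple}
A form $f\in P$ is \emph{simple} if its real zeroes form a finite set $\Gamma$ of nonsingular points, and
\begin{enumerate}
\item the Hessian of $f$ is positive definite at each point of $\Gamma$;
\item $\Gamma$ imposes independent conditions on $R_2$, and still does when any one or two of its points are replaced by double points.
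\end{enumerate}
The variety $X$ is \emph{$j$-nodal} if, for generic $\Gamma$ of cardinality $j$, some form in $B(\Gamma)$ has nondegenerate Hessian at every point of $\Gamma$.
\end{definition}

Being $j$-nodal depends only on $X$ over $\CC$. It means that $B(\Gamma)\neq0$ and that $\nu_2(X)$ is not $(j-1)$-weakly defective in the sense of Chiantini and Ciliberto \cite{CC}.

\begin{thm}\label{thm:move}
Let $X$ be $j$-nodal and let $\Gamma_0$ be the zero set of a simple form with $j$ zeroes. Every neighborhood of $\Gamma_0$ contains a nonempty open set of configurations $\Gamma$, each of which is the zero set of a simple form and satisfies
\[\dim P(\Gamma)=\dim B(\Gamma)=M-j(n+1).\]
\end{thm}

In \S\ref{sec:faces} we construct simple forms from linear sections of $X$. In \S\ref{sec:gap} we deduce our main result. For $j\geq c$ put
\[\tau(j):=\sum_{i=1}^{j-c-1}\min(i,n+1),\]
so that $\tau(j)=\binom{j-c}{2}$ for $c\le j\le m+2$.

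\begin{thm}\label{thm:main}
Assume that one of the following holds:
\begin{enumerate}
\item $j\le c+1$;
\item $X$ is $j$-nodal, nonsingular in codimension one, and arithmetically Cohen--Macaulay;
\item $X$ is $j$-nodal, nonsingular in codimension one, and $M-j(n+1)>\binom n2$.
\end{enumerate}
Then $X$ has a simple form with $j$ zeroes, and $\dim P(\Gamma)=\dim B(\Gamma)=M-j(n+1)$ on a nonempty open set of configurations. If $j\geq c$, then
\[g_j(X)=\epsilon(X)-\tau(j).\]
\end{thm}

Case (3) misses at most $\lfloor n/2\rfloor$ of the values $j$ for which $X$ is $j$-nodal. The bound in (1) is optimal, and neither of the first two hypotheses in (3) can be omitted (Examples~\ref{ex:curve} and~\ref{ex:surface}). For forms of arbitrary degree on $\PP^n$, and of large degree on other varieties, no restriction on $j$ remains.

\begin{thm}\label{thm:ver}
Let $X$ be one of the following:
\begin{enumerate}
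\item a Veronese variety $\nu_d(\PP^n)$, with $n,d\geq1$ arbitrary;
\item a nonsingular totally real curve, in any embedding;
\item $\nu_d(X_0)$, where $X_0$ is any totally real projective variety of dimension at least two and $d\geq d_0(X_0)$.
\end{enumerate}
For every $j$, the cone $P(\Gamma)$ spans $B(\Gamma)$ on a nonempty open set of configurations, and
\[g_j(X)=\max\{0,\ \epsilon(X)-\tau(j)\}\qquad\text{for all }j\geq c.\]
\end{thm}

\begin{cor}\label{cor:AH}
Let $n,d\geq2$ and $j(n+1)<\binom{n+2d}{n}$, with $(n,2d,j)\neq(2,6,9),(3,4,8)$. There is a nonempty open set of configurations of $j$ points in $\PP^n(\RR)$, each of which is exactly the real zero set of a nonnegative form of degree $2d$ with positive definite Hessians at its zeroes.
\end{cor}

By the Alexander--Hirschowitz theorem \cite{AH95}, the bound on $j$ and the two exceptions are necessary even without nonnegativity. Our results do not address the conjecture of \cite{BIJV} on the entries $g_j(\nu_d(\PP^n))$ with $j\le c$. They also leave the following questions open.

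\begin{question}
Can the inequality in Theorem~\ref{thm:main}(3) be omitted? On a Veronese variety, does every generic $\Gamma$ satisfy either $\dim P(\Gamma)=\dim B(\Gamma)$ or $P(\Gamma)=\Sigma(\Gamma)$?
\end{question}

\section{Moving the zeroes of nonnegative forms}\label{sec:move}

We regard quadratic forms as functions on $X(\RR)$ by dividing them by $\sum x_i^2$. Manifolds and maps in this section are Nash, that is, analytic and semialgebraic. We use freely that a semialgebraic function is Nash on a dense open set \cite{BCR}.

Choose disjoint coordinate charts $\Omega_i\subseteq T_i=\RR^n$ around $j$ nonsingular real points, and put $\Omega=\prod\Omega_i\subseteq T=\bigoplus T_i$. We assume that every $\Gamma=(p_1,\dots,p_j)\in\Omega$ imposes independent conditions on $R_2$. The spaces $A(\Gamma)\subseteq R_2$ of forms vanishing on $\Gamma$ then form a vector bundle of rank $M-j$. Define
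\[N(\Gamma)=\Big\{t\in T:\ \sum_i dg_{p_i}(t_i)=0\text{ for all }g\in A(\Gamma)\Big\},\]
so that $\dim B(\Gamma)=M-j(n+1)+\dim N(\Gamma)$. Let
\[\cI=\{(f,\Gamma)\in R_2\times\Omega:\ f\in B(\Gamma)\}.\]
For $(f,\Gamma)\in\cI$, let $H_i^f$ be the Hessian of $f$ at $p_i$ and let $K^f_i$ be its kernel. Put
\[H^f=\bigoplus H_i^f,\qquad K^f=\bigoplus K_i^f,\qquad e(f,\Gamma)=\dim(N(\Gamma)\cap K^f).\]
The linearized equations of $\cI$ at $(f,\Gamma)$, in the unknown $(g,v)\in R_2\times T$, are
\begin{equation}\label{eq:lin}
g\in A(\Gamma),\qquad dg_{p_i}+H^f_i(v_i,\cdot)=0\quad(1\le i\le j).
\end{equation}
They describe the kernel of a map $A(\Gamma)\oplus T\to T^*$ whose image has annihilator $N(\Gamma)\cap K^f$. So the solution space has dimension $M-j+e(f,\Gamma)$. Its projection to $T$ is
\begin{equation}\label{eq:perp}
\{v\in T:\ H^f(N(\Gamma),v)=0\}.
\end{equation}

\begin{lemma}\label{lem:nondef}
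If $X$ is $j$-nodal, then $\dim B(\Gamma)=M-j(n+1)$ for generic $\Gamma$.
\end{lemma}

\begin{proof}
A generic $\Gamma$ imposes independent conditions because $A(\Gamma)\ne0$. Near it $\cI$ is a vector bundle over $\Omega$, so \eqref{eq:perp} is all of $T$ for every $f\in B(\Gamma)$. Taking $H^f$ nondegenerate gives $N(\Gamma)=0$.
\end{proof}

\begin{definition}
A nonempty manifold $\cJ\subseteq\cI$ is \emph{admissible} if $\dim N(\Gamma)$ is constant on it and the following hold at each $(f,\Gamma)\in\cJ$:
\begin{itemize}
\item[(a)] $\dim\cJ=M-j+e(f,\Gamma)$;
\item[(b)] for every $t\in N(\Gamma)\setminus K^f$ we have $H^f(t,t)>0$, and at least three of the summands $H^f_i(t_i,t_i)$ are nonzero.
\end{itemize}
We put $\kappa(\cJ)=\dim N(\Gamma)-e(f,\Gamma)$.
\end{definition}

By (a), the tangent space of $\cJ$ is the solution space of \eqref{eq:lin}. Hence $\cJ\to\Omega$ has constant rank $nj-\kappa(\cJ)$, and its fibers are open in the spaces $B(\Gamma)$. After shrinking $\cJ$, its image is a manifold $\cT$ of codimension $\kappa(\cJ)$ with tangent space \eqref{eq:perp}, and $\cJ$ is open in the vector bundle
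\[\cB=\{(g,\Gamma):\ \Gamma\in\cT,\ g\in B(\Gamma)\}.\]

The next proposition is the key step. If the zeroes are constrained, we degenerate the Hessians. The resulting forms turn out to be singular along positive dimensional manifolds, and sliding the points along these manifolds removes at least one constraint. The argument is related to the infinitesimal Bertini theorem of \cite{CC}. Its second step is modeled on the classical fact that a multiple principal curvature of a hypersurface is constant along its leaves \cite{CR}.

\begin{prop}\label{prop:wall}
If $\cJ$ is admissible and $\kappa(\cJ)>0$, then there is an admissible manifold with smaller $\kappa$, at every point of which the Hessian is degenerate.
\end{prop}

\begin{proof}
Shrink $\cJ$ as above and choose a section $\Gamma\mapsto(f_\Gamma,\Gamma)$ of $\cJ\to\cT$. We abbreviate $f=f_\Gamma$ and $N=N(\Gamma)$, and put $N'=N\cap K^f$ and $e_0=\dim N'$. By (b) we have $N\cap T_\Gamma\cT=N'$, so $T=N+T_\Gamma\cT$ by counting dimensions. Since $\cB\subseteq\cI$ submerses onto $\cT$, \eqref{eq:perp} gives $H^g(N,T_\Gamma\cT)=0$ for \emph{every} $g\in B(\Gamma)$. It follows that
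\begin{equation}\label{eq:ker}
N'\subseteq\ker(H^g|_N)=N\cap K^g\qquad\text{for all }g\in B(\Gamma).
\end{equation}

\emph{Step 1: a hypersurface of degenerate forms.}
For $(g,\Gamma)\in\cB$, let $\lambda(g,\Gamma)$ be the least eigenvalue of $H^g$ relative to the positive definite form $H^{f_\Gamma}$ on $N/N'\ne0$. This function is semialgebraic, and $\lambda(g+sf_\Gamma,\Gamma)=\lambda(g,\Gamma)+s$. So $\lambda$ is Nash near one of its zeroes, and there $\lambda=0$ defines a hypersurface $\cW\subseteq\cB$. Shrink $\cW$ so that the numbers $\dim K_i^h$ and $e_1:=e(h,\Gamma)$ are constant for $(h,\Gamma)\in\cW$, and so that the projections of $\cW$ to $R_2$ and to each $R_2\times\Omega_i$ are submersions onto manifolds $\cF$ and $\cW_i$. By \eqref{eq:ker}, $e_1>e_0$.

Fix $(h,\Gamma)\in\cW$, write $K=K^h$ and $K_i=K_i^h$, and choose $u\in(N\cap K)\setminus N'$. By the spectral theorem and \eqref{eq:ker}, $N$ is the sum of the spaces $N_\mu=N\cap K^{h-\mu f}$, where $\mu\geq0$ runs over the eigenvalues. For $t\in N_\mu$ and $t'\in N_{\mu'}$, and for each $i$,
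\[\mu H_i^f(t_i,t_i')=H_i^h(t_i,t'_i)=\mu'H_i^f(t_i,t_i').\]
Thus, if $t=\sum t^\mu$ with $t^\mu\in N_\mu$ and $\tilde t=\sum\sqrt\mu\,t^\mu$, then $H_i^h(t_i,t_i)=H_i^f(\tilde t_i,\tilde t_i)$ for all $i$. If $t\notin K$, then $\tilde t\notin N'$. Therefore (b) also holds at $(h,\Gamma)$.

Let $L=K\cap T_\Gamma\cT$. For $\mu\neq0$ we have $H^f(N_\mu,K)=0$. So $L$ is cut out in $K$ by the functionals $H^f(t,\cdot)$ with $t\in N\cap K$. If $t\notin N'$, this functional is nonzero on at least three of the $K_i$, by (b) for $f$. Consequently
\begin{equation}\label{eq:L}
\dim K-\dim L=e_1-e_0,\qquad L\to K_i\oplus K_k\text{ is onto for all }i\neq k.
\end{equation}

\emph{Step 2: the fiber of $\cW\to\cF$ has tangent space $L$.}
By \eqref{eq:lin}, a vector $(0,v)$ is tangent to $\cB$ at $(h,\Gamma)$ exactly when $v\in L$. We must show that $d\lambda(0,v)=0$ for these $v$. Since $u_i\in K_i$ and the $i$th Hessian has constant rank along $\cW$, the differential of the function $(g,\Gamma')\mapsto H_i^g(u_i,u_i)$ on $\cB$ vanishes on the tangent space of $\cW$ at $(h,\Gamma)$. It is therefore a multiple of $d\lambda$, and evaluation on $(f,0)$ shows that the factor is $H_i^f(u_i,u_i)$. Evaluation on $(0,v)$ gives
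\[D^3h_{p_i}(v_i,u_i,u_i)=H_i^f(u_i,u_i)\,d\lambda(0,v)\qquad(v\in L).\]
Choose two indices $i\neq k$ for which the factor is nonzero. Then $d\lambda(0,v)=0$ whenever $v_i=0$ or $v_k=0$. By \eqref{eq:L}, such vectors span $L$.

\emph{Step 3: sliding the points.}
By Step 2 and \eqref{eq:L}, the fiber of the submersion $\cW_i\to\cF$ has tangent space $K_i$. The fiber product
\[\cJ'=\cW_1\times_\cF\dots\times_\cF\cW_j\subseteq\cI\]
is thus a manifold containing $\cW$, with $\{0\}\times K$ tangent to it at $(h,\Gamma)$, and
\[\dim\cJ'=(M-j+e_0-1)-\dim L+\dim K=M-j+e_1-1.\]
At all its points the Hessian has a kernel of dimension $\dim K>0$. Its tangent vectors solve \eqref{eq:lin}, so $e\geq e_1-1$ on $\cJ'$.

\emph{Step 4: an open subset of $\cJ'$ is admissible.}
The function $\dim N$ is locally constant on a dense open subset of $\cJ'$. In this subset choose points
\[(h_s,\Gamma_s)=(h,\Gamma)+s(0,u)+o(s)\]
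for a sequence $s\to0$. Write $N_s=N(\Gamma_s)$ and $N_s'=N_s\cap K^{h_s}$. The values of $f=f_\Gamma$ on $\Gamma_s$ are $O(s^2)$, so there are forms $g_s=f+O(s^2)$ in $A(\Gamma_s)$. The differential of $g_s$ along $\Gamma_s$ is $sH^f(u,\cdot)+o(s)$, and it annihilates $N_s$. Hence every limit of vectors of $N_s$ lies in the hyperplane
\[N^u=\{t\in N:\ H^f(u,t)=0\}\]
of $N$. Since $u\notin N^u$, the space $N^u\cap K$ has dimension $e_1-1$. It contains all limits of vectors of $N_s'$, and $\dim N_s'\geq e_1-1$. Therefore $\dim N_s'=e_1-1$ for small $s$, which is (a), and $N'_s\to N^u\cap K$.

Unit vectors of $N_s$ that are orthogonal to $N_s'$ for the Euclidean inner product now accumulate only in $N\setminus K$. Since (b) holds at $(h,\Gamma)$, it holds at $(h_s,\Gamma_s)$ for small $s$. Fix such an $s$. On a neighborhood of $(h_s,\Gamma_s)$ in $\cJ'$, the function $\dim N$ is constant and $e=e_1-1$ by semicontinuity. So (b) persists on a smaller neighborhood, by compactness of the unit sphere. This neighborhood is admissible, and it has
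\[\kappa\le(\dim N-1)-(e_1-1)<\dim N-e_0=\kappa(\cJ).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
Let $f_0$ be the simple form. Since $e(f_0,\Gamma_0)=0$, the equations of $\cI$ have independent differentials there, and $\cI$ is locally a manifold of dimension $M-j$. For $(f,\Gamma)\in\cI$ close to $(f_0,\Gamma_0)$, the function $f$ is strictly convex on fixed small balls around the points of $\Gamma_0$ and positive outside them. So $f$ is simple, with zero set $\Gamma$. By Definition~\ref{def:simple}(2), a nonzero vector of $N(\Gamma)$ has at least three nonzero components. Thus the open part $\cJ$ of this neighborhood on which $\dim N$ is least is admissible.

Suppose that $\kappa(\cJ)>0$. Repeated use of Proposition~\ref{prop:wall} gives an admissible manifold with $\kappa=0$ and degenerate Hessians. For an open set of $\Gamma$, the polynomial $g\mapsto\det H^g$ then vanishes on a nonempty open subset of $B(\Gamma)$, hence identically. This is impossible because $X$ is $j$-nodal.

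Therefore $\cJ\to\Omega$ is a submersion and $N(\Gamma)=0$ on its image. A simple form with zero set $\Gamma$ stays nonnegative under small perturbations in $B(\Gamma)$, so $P(\Gamma)$ spans $B(\Gamma)$.
\end{proof}

\begin{remark}
For irreducible nodal plane curves, the fact that the nodes can be moved into general position follows from \cite{AC} and the irreducibility of the Severi variety \cite{Harris}. In Theorem~\ref{thm:move}, positivity of the Hessians takes the place of irreducibility.
\end{remark}

\section{Dimensions of faces of the cone $P$}\label{sec:faces}

To apply Theorem~\ref{thm:move} we need simple forms with many zeroes. We obtain them from linear sections, by a variant of Hilbert's perturbation method \cite{Rez}. The definition of a simple form also makes sense on a finite reduced set, where the conditions on Hessians and double points are vacuous.

\begin{lemma}\label{lem:lift}
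Let $Y=X\cap\{x_1=\dots=x_k=0\}$ be a transverse real linear section contained in the nonsingular locus of $X$. If $Y$ has a simple form with $j$ zeroes, then so does $X$.
\end{lemma}

\begin{proof}
Lift the form to $g\in R_2$, and let $\Gamma=(p_i)$ be its zero set on $Y$. Near $p_i$ choose coordinates $(y,\xi)$ in which the function $q=x_1^2+\dots+x_k^2$ equals $|\xi|^2$. For $(s,g')$ near $(0,g)$, the equations
\[\partial_yg'=0,\qquad 2\xi+s\,\partial_\xi g'=0\]
have a unique solution near $p_i$, by the implicit function theorem. For $s\neq0$ it is a critical point of $q/s+g'$. The critical value is the value of $g'+s|\partial_\xi g'|^2/4$ at this solution, and so it is analytic in $(s,g')$ near $(0,g)$. It vanishes at $(0,g)$, where its derivative in $g'$ is evaluation at $p_i$. These evaluations are independent, so there are forms $g_s\to g$ for which all $j$ critical values vanish.

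For small $s>0$, the form $q/s+g_s$ has positive definite Hessian on fixed small balls around the $p_i$. It is positive elsewhere: $g_s>0$ near the rest of $Y(\RR)$, and $q/s$ dominates away from $Y(\RR)$.

Condition (2) of Definition~\ref{def:simple} is open, so it suffices to check it for $\Gamma$ on $X$. It holds on $Y$. The products $lx_a$, with $l\in R_1$ and $1\le a\le k$, vanish on $Y$ and supply arbitrary conormal differentials at any two points. So it holds on $X$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $Z$ be a general real zero-dimensional linear section of $X$. Suppose that it has $\rho$ real points and imposes $\eta$ conditions on quadrics. If $j\le\rho\le\eta$, or if $j\le\min(\rho,\eta-1)$, then $X$ has a simple form with $j$ zeroes. Moreover, for every $j\le c+1$, the variety $X$ is $j$-nodal and has a simple form with $j$ zeroes.
\end{lemma}

\begin{proof}
By the uniform position theorem \cite[Ch.~III]{ACGH}, any $\eta$ points of $Z$ impose independent conditions. If $\rho\le\eta$, the values of a form on $Z(\RR)$ can be prescribed freely. Otherwise, the evaluations at the points of $Z(\RR)$ generate a pointed cone of dimension $\eta$. A facet contains exactly $\eta-1$ of them, and any $j$ of these span a face. In both cases $Z$ has a simple form with $j$ zeroes, and Lemma~\ref{lem:lift} applies.

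The span of $c+1$ general real points of $X$ gives a general section with $\rho\geq c+1$. Castelnuovo's inequality gives $\eta\geq\min(\deg X,2c+1)$, so either $\rho=\eta=c+1$ or $\eta\geq c+2$. Thus the first assertion applies to all $j\le c+1$. The sum of the squares of $n$ linear equations of this span shows that $X$ is $j$-nodal.
\end{proof}

A zero-dimensional section may have few real points. Curve sections avoid this difficulty. We use the following consequence of the nonvanishing of the Wronskian.
\begin{itemize}
\item[$(*)$] On an integral curve, generic points with prescribed multiplicities of sum at most $M$ impose independent conditions on $R_2$. In particular, a curve is $j$-nodal whenever $2j<M$.
\end{itemize}

\begin{prop}\label{prop:curve}
A nonsingular totally real curve has a simple form with $j$ zeroes whenever $2j<M$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:finite} covers $j=1$, and covers all cases with $m\le2$. Let $m\geq3$, assume the statement for $j$, and suppose that $2j+2<M$.

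We first claim that for generic $\Gamma$ of cardinality $j$, and \emph{every} real subscheme $\zeta\subseteq X\setminus\Gamma$ of length two, $\Gamma\cup\zeta$ imposes independent conditions. Write $\ell_p$ for evaluation at $p$. If the claim fails, then on an open set of $\Gamma$ there is a functional $\ell=\sum_{i\in J}b_i\ell_{p_i}$ in the span of $\nu_2(\zeta)$ for some $\zeta$, with $J\neq\emptyset$ fixed and the $b_i$ nonvanishing Nash functions of $\Gamma$. By $(*)$, the map $(b_i,p_i)_{i\in J}\mapsto\ell$ is an immersion. So the multiples of these functionals fill a set of dimension at least $|J|+1$. They lie in the cone over the secant variety of $\nu_2(X)$, which has dimension at most four. Hence $|J|\le3$, and the points $p_i$ with $i\in J$ are linearly independent. They span the image of the symmetric tensor $\ell$, so they lie on the line $\langle\zeta\rangle$. Now $|J|=2$ contradicts the trisecant lemma, and $|J|=1$ is impossible because a scheme of length three imposes independent conditions on quadrics. This proves the claim.

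The proof of Theorem~\ref{thm:move} gives an open set of generic $\Gamma$ and a Nash family of simple forms $f_\Gamma$ with zero set $\Gamma$. Let $\cB$ be the bundle of the spaces $B(\Gamma)$, which has dimension $M-j$. Apply the construction in Step 1 of Proposition~\ref{prop:wall} to the function
\[\lambda(g,\Gamma)=\max\{\mu:\ g-\mu f_\Gamma\in P\}.\]
We obtain a hypersurface $\cW\subseteq\cB$, submersive over the configurations, consisting of pairs $(h,\Gamma)$ with $h$ on the boundary of $P(\Gamma)$ in $B(\Gamma)$. By $(*)$, vanishing to order four at some $p_i$ has codimension two in $B(\Gamma)$. So after shrinking $\cW$, the zeroes $p_i$ of $h$ are nondegenerate. Being on the boundary, $h$ must have further real zeroes. We may assume that they are Nash functions on $\cW$, of constant multiplicities.

The map $\cW\to R_2$ is an immersion with image of codimension $j+1$. A tangent vector to the image vanishes at every real zero of $h$, and doubly at every degenerate one. By the claim, $h$ has exactly one further zero $z$, and it is nondegenerate.

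Suppose that no form $h$ in this family is simple. Since $f_\Gamma(z)>0$, the scheme $2\Gamma\cup z$ imposes independent conditions, and so does $\Gamma\cup2z$ by the claim. After shrinking and renumbering, there is therefore at each point of $\cW$ a vector in $N(\Gamma\cup z)$ whose nonzero components are exactly those at $p_1$ and $z$. By \eqref{eq:perp}, $dz$ is a multiple of $dp_1$ on $\cW$, so locally $z$ is a function of $p_1$. Fix $p_1$ and $z$. The other $j-1$ points still vary freely, and $j+3\le M$, so for a general choice they impose independent conditions on the forms singular at $p_1$ and $z$. Hence $2p_1\cup2z$ itself imposes dependent conditions.

This means that $p_1\cdot a+z\cdot a'=0$ in $\operatorname{Sym}^2\RR^{m+1}$, for vectors $a,a'$, not both zero, in the cones over the tangent lines at $p_1$ and $z$. By unique factorization, both tangent lines equal $\langle p_1,z\rangle$. But $p_1$ is general, and the Gauss map of a curve other than a line is birational in characteristic zero. This contradiction shows that some $h$ is simple, with $j+1$ zeroes.
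\end{proof}

\section{Dimensional differences and gap vectors}\label{sec:gap}

We begin with the faces of $\Sigma$.

\begin{lemma}\label{lem:count}
For generic $\Gamma$ of cardinality $j\geq c$ we have $M-j(n+1)-\dim\Sigma(\Gamma)=\epsilon(X)-\tau(j)$.
\end{lemma}

\begin{proof}
The linear forms vanishing on $\Gamma$ form a space of dimension $r=\max(m+1-j,0)$. They satisfy no quadratic relation, because the projection away from $c$ generic points dominates $\PP^n$. So $\dim\Sigma(\Gamma)=\binom{r+1}{2}$. For $j=c$ the assertion is the definition of $\epsilon(X)$. From $j=c+i$ to $j=c+i+1$, the left side drops by $n+1-r=\min(i,n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:move}, Lemma~\ref{lem:count} and the inclusion $P(\Gamma)\subseteq B(\Gamma)$, it suffices to know that $X$ is $j$-nodal and has a simple form with $j$ zeroes. In case (1), this is Lemma~\ref{lem:finite}.

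In the other cases, let $C=X\cap\{x_1=\dots=x_{n-1}=0\}$ be a general real curve section having real points. By Bertini's theorem, it is a transverse section, avoids the singular locus, and is a nonsingular totally real curve. Let $M_C$ be the dimension of $R_2|_C$. By Proposition~\ref{prop:curve} and Lemma~\ref{lem:lift}, it suffices to show that $2j<M_C$.

In case (2), the coordinate ring of $C$ is the quotient of $R$ by a regular sequence of $n-1$ linear forms, which gives $M_C=2c+3+\epsilon(X)$. We may assume that $j=c+1+i$ with $i\geq1$. Fewer than $n$ independent linear forms vanish on a generic $\Gamma$, so every form in the span of $\Sigma(\Gamma)$ has degenerate Hessians. As $X$ is $j$-nodal, this span is a proper subspace of $B(\Gamma)$. Lemmas~\ref{lem:nondef} and~\ref{lem:count} give $\epsilon(X)\geq\tau(j)+1\geq2i$. Hence $M_C\geq2j+1$.

In case (3), the conormal bundle of $C$ is $\Osh_C(-1)^{n-1}$. Along $C$, a form $f\in R_2$ vanishing on $C$ has differential $\sum u_a\,dx_a$ with $u_a\in H^0(\Osh_C(1))$. Let $U$ be the span of all coefficients $u_a$ arising in this way. Filter $R_2$ by order of vanishing along $C$. The piece of order $k$ embeds in $H^0(\Osh_C(2-k))\otimes\operatorname{Sym}^k\RR^{n-1}$, so
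\[M\le M_C+(n-1)\dim U+\binom n2.\]
Move $C$ by replacing $x_a$ with $x_a-sl$, where $l\in R_1$. Since $C$ is general, $f$ extends to a family $f_s$ of forms vanishing on the moving curve. Differentiating at $s=0$ gives $\dot f+lu_a=0$ on $C$. Thus $R_1\cdot U\subseteq R_2|_C$.

Choose $l,l'\in R_1$ without common zeroes on $C$. Then $lU\cap l'U\subseteq\RR\, ll'$, so $2\dim U-1\le M_C$. If $M_C\le2j$, then $\dim U\le j$ and $M\le j(n+1)+\binom n2$, contrary to the hypothesis.
\end{proof}

\subsection{Veronese embeddings}

We use three published results.

\begin{itemize}
\item[(I)] Let $n,d\geq2$, $X=\nu_d(\PP^n)$, and let $\Gamma$ be generic. Then $\dim B(\Gamma)=\max\{0,M-j(n+1)\}$, except for $(n,2d,j)=(2,4,5),(3,4,9),(4,4,14)$, where $B(\Gamma)$ is spanned by the square of a quadric \cite{AH95}.
\item[(II)] For the same $X$ and $j(n+1)<M$, the variety $X$ is $j$-nodal unless $(n,2d,j)=(2,6,9)$ or $(3,4,8)$. See \cite{AC} for $n=2$, and \cite[Theorem~1.1]{Ballico} for $n\geq3$ and $(n,2d)\neq(3,4)$; see also \cite{Mella}. The remaining cases have $j\le c+1$.
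\item[(III)] On an integral complex projective variety, generic unions of points of bounded multiplicity impose conditions of maximal rank on forms of degree $D$, for all $D$ beyond a bound independent of the number of points \cite[Theorem~1.1]{AH00}.
\end{itemize}

We also need an analogue of (II) for arbitrary varieties. Its proof combines a specialization used in \cite{Mella} with the differential Horace method of \cite{AH00}.

\begin{lemma}\label{lem:nodal}
Let $X_0$ be an integral complex projective variety of dimension $n\geq2$, with Hilbert function $h$. For all large $D$ and all $j<h(D)/(n+1)$, some form of degree $D$ has nondegenerate double points at $j$ generic points.
\end{lemma}

\begin{proof}
We may take $j$ maximal, so that $b:=h(D)-j(n+1)$ lies between $1$ and $n+1$. By symmetry, it suffices to obtain a nondegenerate Hessian at one of the points.

Fix a very general hyperplane section $G=\{x=0\}$ and very general points $q_1,\dots,q_{n-1}$ on it. Then $G$ is integral. The $q_i$ are also very general on $X_0$, since any $n-1$ points lie on a hyperplane. Write $h_G(D)=nu+r$ with $0\le r<n$. Let $Q=\{q_1,\dots,q_r\}$, let $\Delta$ consist of $j-u-r$ general points of $X_0$, and fix $p\in\Delta$.

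Let $E$ be the space of forms of degree $D-1$ that are singular on $\Delta$ and whose restrictions to $G$ are singular on $Q$. Since $u\to\infty$, (III) shows that the double points on $\Delta\cup Q$ are independent in degree $D-1$, even when $p$ is tripled. So $\dim E=b+u$, and a general member of $E$ has nondegenerate Hessian at $p$. Moreover,
\[h(D-2)-(n+1)|\Delta|=b+u+nr-h_G(D-1)<0\]
for large $D$, because $n\geq2$. By (III), $E$ restricts injectively to $G$.

A set $\Lambda$ of $u$ general points of $G$ therefore cuts out a subspace $E_\Lambda\subseteq E$ of dimension $b$. A general hyperplane section of the image of $G$ in $\PP(E^*)$ spans its hyperplane, so a general member of $E$ lies in some $E_\Lambda$. Hence, for general $\Lambda$, the space $E_\Lambda$ contains a form with nondegenerate Hessian at $p$. By (III) for $G$, we may also assume that a form of degree $D$ on $G$ that is singular on $\Lambda$ is determined by its values on $Q$.

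Take local coordinates $(y,x)$ centered at each point of $Q$, and move that point to $(0,s)$. Together with $\Delta\cup\Lambda$ this gives a configuration $\Gamma_s$. Let $f_s$ be forms of degree $D$ and norm one that are singular on $\Gamma_s$. Their values on $Q$ are $O(s^2)$, so $f_s|_G=O(s^2)$ and $f_s=xf_s'+O(s^2)$. Let $f'$ be a limit of the $f'_s$ as $s\to0$. It is singular on $\Delta$. The vanishing of the derivatives of $f_s$ in the direction of $x$ shows that $f'$ vanishes on $\Lambda\cup Q$. Finally,
\[0=\partial_yf_s(0,s)=s\,\partial_yf'_s(0,s)+O(s^2)\]
shows that $f'|_G$ is singular on $Q$. Thus $f'\in E_\Lambda$.

The space of forms singular on $\Gamma_s$ has dimension at least $b$. It follows that for small $s\neq0$ its dimension is exactly $b$, and that it tends to $xE_\Lambda$. So it contains a form with nondegenerate Hessian at $p$. This persists for generic configurations, because the dimension is the least possible.
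\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ver} and Corollary~\ref{cor:AH}]
We show that for each $j$ one of two things happens: Theorem~\ref{thm:move} applies, or $\Sigma(\Gamma)$ spans $B(\Gamma)$ for generic $\Gamma$. In both cases $P(\Gamma)$ spans $B(\Gamma)$ on an open set. For $j\geq c$, Lemma~\ref{lem:count} gives $g_j(X)=\epsilon(X)-\tau(j)\geq0$ in the first case and $g_j(X)=0\geq\epsilon(X)-\tau(j)$ in the second.

(1) If $n=1$ or $d=1$, then $B(\Gamma)$ is spanned by squares. Let $n,d\geq2$. Veronese varieties are nonsingular and arithmetically Cohen--Macaulay, so Theorem~\ref{thm:main}(2) supplies a simple form in every nodal case of (II). With Theorem~\ref{thm:move}, this proves the corollary. In the two exceptions of (II), both $B(\Gamma)$ and $\Sigma(\Gamma)$ have dimension $1$ and $3$, respectively. If $j(n+1)\geq M$, then $B(\Gamma)$ is zero or spanned by a square, by (I).

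(2) Use Proposition~\ref{prop:curve} if $2j<M$. Otherwise $B(\Gamma)=0$ by $(*)$.

(3) If $j(n+1)\geq M$, then $B(\Gamma)=0$ by (III). Otherwise $X$ is $j$-nodal by Lemma~\ref{lem:nodal}. We apply Lemma~\ref{lem:finite} to an intersection $Z$ of $X_0$ with $n$ general real forms of degree $d$. Put $\delta=\deg X_0$, so that $M\sim2^n\delta d^n/n!$.

To bound $\rho$, fix a general totally real curve section $C=X_0\cap\{x_1=\dots=x_{n-1}=0\}$. For large $k$, interpolation at general real points gives a form $g$ of degree $k$ with at least $\delta k-a$ simple real zeroes on $C$, where $a$ does not depend on $k$. Choose a linear form $x_0$ that is nonzero at these points, and put $w=\lfloor d/k\rfloor$. For small $\sigma>0$, the $n$ forms
\[\prod_{i=1}^d(x_l-i\sigma x_0)\quad(1\le l<n),\qquad x_0^{d-kw}\prod_{i=1}^{w}(g-i\sigma x_0^k)\]
have at least $(\delta k-a)d^{n-1}w$ transverse real common zeroes. These survive a small general perturbation. Since $k$ is arbitrary, we can arrange that $\rho\geq(1-o(1))\delta d^n$.

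To bound $\eta$, specialize $Z$ to the preimage of a general complete intersection under a finite linear projection $X_0\to\PP^n$. Choose linear forms $y,y'$ such that $y/y'$ separates the points of a general fiber. The products of the forms $y^i(y')^{\delta-1-i}$, for $0\le i<\delta$, with forms on $\PP^n$ give
\[\eta\geq\delta\left(\binom{n+2d-\delta+1}{n}-n\binom{n+d}{n}\right)=(2^n-n-o(1))\frac{\delta d^n}{n!}.\]
For $n\geq2$ we have $2^n/(n+1)<\min(n!,\,2^n-n)$. So $M/(n+1)<\min(\rho,\eta-1)$ for large $d$, and Lemma~\ref{lem:finite} gives the required simple form.
\end{proof}

\begin{remark}\label{rem:chambers}
The open sets in Theorem~\ref{thm:ver} need not be dense. A nonnegative form of degree $2d$ on $\PP^n$ that vanishes at all points $\alpha\in\mathbb Z_{\geq0}^{n+1}$ with $|\alpha|=d$ is zero. Indeed, by induction on $n$ it vanishes on $x_0=0$, so it is divisible by $x_0^2$, and induction on $d$ applies to the quotient after a linear change of coordinates. By compactness, $P(\Gamma)=0$ is an open condition. So for $\binom{n+d}{n}\le j<M/(n+1)$, the dimension of $P(\Gamma)$ takes at least two values on open sets.
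\end{remark}

\subsection{Limits of the formula}

Our two examples use isolated real points to force nonnegative forms to be almost positive semidefinite. Let $\gamma$ be the standard parametrization of the rational normal curve in $\PP^m$, on either $\PP^1(\RR)$ or $[-1,1]$.

\begin{lemma}\label{lem:net}
There is a finite set $S\subseteq\PP^m(\RR)$, lying on no quadric, with the following property. If $\tilde\gamma$ is sufficiently $C^{2m}$-close to $\gamma$, then every nonzero quadratic form that is nonnegative on $S$ has at most $2m$ zeroes along $\tilde\gamma$, counted with multiplicity.
\end{lemma}

\begin{proof}
Otherwise, take increasing finite sets with dense union, maps tending to $\gamma$, and offending forms of norm one. A limit of these forms is nonzero and positive semidefinite. It therefore restricts on $\gamma$ to a nonzero binary form of degree $2m$. This contradicts Rolle's theorem.
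\end{proof}

\begin{example}\label{ex:curve}
\emph{The formula can fail at $j=c+2$ on a $j$-nodal singular curve.} Let $m=3$, and enlarge $S=\{[a_1],\dots,[a_k]\}$ so that $2k+3$ is prime. Let $q$ be a positive binary form with distinct roots $\zeta_1,\bar\zeta_1,\dots,\zeta_k,\bar\zeta_k$. Choose a vector $u$ of real binary forms of degree $2k+3$ with $u(\zeta_i)=a_i$. Since $u$ and $\gamma$ are proportional at only finitely many points, $q\gamma+\sigma u$ has no base points for small $\sigma\neq0$. Its degree is prime, so it is birational onto a curve $X\subseteq\PP^3$, which contains $S$.

All but finitely many real points of $X$ lie on the image of $\PP^1(\RR)$ under $\gamma+\sigma u/q$. By Lemma~\ref{lem:net}, $P(\Gamma)=0$ for generic $\Gamma$ of cardinality $4=c+2$. So $g_4(X)=0$, although $M=10$, the curve is $4$-nodal by $(*)$, and $\epsilon(X)-\tau(4)=2$.
\end{example}

\begin{example}\label{ex:surface}
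\emph{The hypothesis that $X$ is $j$-nodal cannot be omitted from Theorem~\ref{thm:main}(3).} Take $S\subseteq\PP^8$ as in Lemma~\ref{lem:net}. By polynomial approximation and interpolation, there is a nonsingular rational curve $Y\subseteq\PP^8$ with a parametrization $\tilde\gamma$ that is close to $\gamma$ on $[-1,1]$ and passes through $S$ at parameters $t_i>1$. For large $k$ and suitable $r$, some form $F$ of degree $2k$ restricts on $Y$ to $(1-t^2)(1+t^2)^r\prod(t-t_i)^2$, with no zero at infinity. Let $X\subseteq\PP^{10}$ be the surface
\[y_1^{2k}+y_2^{2k}=F\]
in the cone over $Y$. It is totally real, has isolated singularities, and has $M=66$. Its real points project onto $\tilde\gamma([-1,1])\cup S$.

There are $21$ quadratic monomials involving $y_1$ or $y_2$, and no nonzero combination of them is constant along the general fiber of $X\dashrightarrow Y$. So for generic $\Gamma$ of cardinality $21$, the derivatives along the fibers force every form in $B(\Gamma)$ to be independent of $y_1$ and $y_2$. Lemma~\ref{lem:net} then gives $P(\Gamma)=0$. Thus $g_{21}(X)=0$, whereas $\epsilon(X)-\tau(21)=M-3\cdot21=3>\binom22$.
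\end{example}

\end{document}
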